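\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Ham}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{An elementary stability analysis of tail and bump solutions
for the Korteweg--de Vries equation on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angulo Pava and Cavalcante stated that the tail and bump solutions of the
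Korteweg--de Vries equation on a balanced star graph with a $\delta$-type
vertex are linearly unstable. We reduce this question to locating the roots of
an explicit polynomial. For the vertex conditions that they prescribe, we get a
short proof that every bump is unstable. We also find that every tail is
spectrally stable, so that half of their statement is false as written. For the
Hamiltonian operator that their argument presupposes, which differs in the
condition on second derivatives, we prove the whole statement: all tails and
all bumps are unstable.
\end{abstract}

\textbf{Key words}. Korteweg--de Vries equation, star graph, tail, bump,
$\delta$-type interaction, Evans function, instability.

\section{Introduction}

Dispersive equations on metric graphs describe waves in networks of thin
channels. The equation on the edges does not say what happens at a junction,
and the stability of a wave may depend on the vertex conditions that are added
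to it. For the Korteweg--de Vries (KdV) equation there is no canonical choice.
Mugnolo, Noja and Seifert \cite{MNS} classified the conditions for which the
linear part generates a unitary group. For the nonlinear equation, see
\cite{Cav} on well-posedness, \cite{MNS2} on solitary waves and \cite{CD} on
long-time decay.

We consider the equation
\begin{equation}\label{kdv}
\partial_tu=\alpha\,\partial_x^3u+\beta\,\partial_xu+2u\,\partial_xu,
\qquad \alpha>0>\beta,
\end{equation}
on a balanced star graph $\G$, made of $n\geq1$ copies of $(-\infty,0)$ and
$n$ copies of $(0,+\infty)$ joined at $0$. Throughout, $Z$ is real and
$0<Z^2/4<-\beta/\alpha$. Placing on every edge the function
\begin{equation}\label{profile}
\phi(x)=-\frac{3\beta}{2}\sech^2\Big(\frac{k|x|}{2}-\artanh a\Big),
\qquad k=\sqrt{-\beta/\alpha},\quad a=\frac{Z}{2k},
\end{equation}
gives a stationary solution, called a \emph{bump} if $Z>0$ and a \emph{tail}
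if $Z<0$. Note that $0<|a|<1$.

The main theorem of Angulo Pava and Cavalcante \cite[Theorems 5.1 and 6.1]{AC}
asserts that all these solutions are linearly unstable. Their argument uses an
invariant cone criterion modelled on Lopes \cite{Lopes}, together with Morse
indices computed by analytic perturbation theory and extension theory. In
\cite{AC2} the linear statement is used to derive nonlinear instability. We
know of no other proof of it.

Our purpose is to replace this machinery by a direct computation. The
computation shows that two operators which are identified in \cite{AC} must be
kept apart. One is the linearization $\A$ of \eqref{kdv} under the vertex
conditions prescribed there. The other is the product $\Ham=NE$ of the
skew-adjoint operator $N=-\partial_x$ and the self-adjoint Schr\"odinger
operator $E$ of \cite{AC}. The cone argument needs this product structure.
The two operators are given by the same differential expression, but their
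domains differ. For every $n$ and all admissible $\alpha,\beta,Z$ we prove the
following (Theorems \ref{main} and \ref{main2}).
\begin{enumerate}
\item[(i)] For $\A$, the bump is linearly unstable, and its growth rate is
given by a root of an explicit quartic.
\item[(ii)] For $\A$, the tail is spectrally stable.
\item[(iii)] For $\Ham$, both the tail and the bump are linearly unstable.
\end{enumerate}
Thus, \emph{with the vertex conditions written in \cite{AC}, the assertion
about tails is false}. For those conditions we prove the assertion about bumps
and refute the one about tails. For $\Ham$ we prove the theorem in full. By
(ii), the growing mode on which \cite{AC2} relies for tails does not exist. We
make no claim about the nonlinear flow.

The tools are classical. Squared Jost functions were used to solve the
linearized KdV equation by Sachs \cite{Sachs}. Pego and Weinstein \cite{PW1}
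detect eigenvalues of solitary waves by pairing a decaying solution with a
decaying adjoint solution, and obtain instability from a sign change of this
Evans function. They compute it for the KdV soliton in \cite{PW2}. What we add
is the evaluation of this pairing across the vertex and the location of its
zeros. No result of \cite{AC} is used.

Section 2 defines the two operators, and Section 3 solves the linearized
equation on a half-line. Section 4 gives a necessary and sufficient condition
for instability. We apply it to two half-lines in Section 5 and to general
balanced graphs in Section 6. The Appendix contains a Fredholm argument, needed
only for (ii), and identifies the step of \cite{AC} that fails for $\A$.

\medskip
\noindent\textbf{Notation.} The spaces $L^2(\G)$ and $H^m(\G)$ are direct sums
of the complex spaces on the edges, with no vertex condition. We write
$v(0\pm)\in\mathbb C^n$ for the vectors of boundary values, and
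$[v]=v(0+)-v(0-)$. We denote by $\mathcal C$ the set of $v\in H^1(\G)$ whose
$2n$ boundary values are all equal.

\section{Preliminaries}

\subsection{The two linearized operators}

The linearization of \eqref{kdv} at $\phi$ is
$\partial_tv=(\alpha v''+\beta v+2\phi v)'$. Let $\A$ be the right-hand side,
defined for those $v\in H^3(\G)$ that satisfy the conditions of \cite{AC}:
\begin{equation}\label{airy}
[v]=0,\qquad [v']=Zv(0-),\qquad [v'']=Zv'(0-)+\tfrac{Z^2}{2}v(0-).
\end{equation}
Next, let $E=-\alpha\partial_x^2-\beta-2\phi$ and $N=-\partial_x$, with
\begin{gather*}
D(E)=\Big\{v\in H^2(\G)\cap\mathcal C:\ \sum_{j=1}^n[v']_j=nZv(0)\Big\},\\
D(N)=\{g\in H^1(\G):\ [g]=0\}.
\end{gather*}
Since $[\phi]=0$, the product $\Ham=NE$ has domain
\begin{equation}\label{ham}
\{v\in D(E):Ev\in D(N)\}=\{v\in D(E)\cap H^3(\G):\ [v'']=0\}.
\end{equation}
The profile is even and $\phi'(0\pm)=\pm\frac Z2\phi(0)$, so it belongs to
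both domains. For $n=1$, $\Ham$ is the linearization at $\phi$ of the equation
$u_t=(\alpha u_{xx}+\beta u+u^2-\alpha Z\delta u)_x$ on the line.

As in \cite{AC}, we use the following terms.

\begin{definition}
The profile is \emph{linearly unstable} for one of these operators if the
operator has an eigenvalue $\lambda$ with $\re\lambda>0$. If $\psi$ is an
eigenfunction, $e^{\lambda t}\psi$ is called a \emph{growing mode}. The profile
is \emph{spectrally stable} if the spectrum in $L^2(\G)$ is contained in $i\R$.
\end{definition}

The substitution $u(x,t)=-\beta\,\tilde u(kx,\alpha k^3t)$ turns
$(\alpha,\beta,Z)$ into $(1,-1,2a)$ and divides the spectrum by $\alpha k^3$.
We use this normalization in all proofs, and we take $n=1$ until Section 6.
With the even function $V=2\phi-1$, both eigenvalue problems then read
\begin{gather}
v'''+(Vv)'=\lambda v\quad(x\neq0),\qquad v\in H^3(\G),\label{ode}\\
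[v]=0,\qquad [v']=2av(0),\qquad
[v'']=2\theta a\big(v'(0-)+av(0)\big),\label{bc}
\end{gather}
where $\theta=1$ for $\A$ and $\theta=0$ for $\Ham$.

\subsection{Decaying solutions}

Let $\re\lambda>0$. The equation $\mu^3-\mu=\lambda$ has no root in $i\R$, so
the number of its roots with positive real part does not depend on $\lambda$.
For $\lambda=6$ the roots are $2$ and $-1\pm i\sqrt2$, so this number is one.
Since $\re(\mu^3-\mu)=p(p^2-3q^2-1)$ for $\mu=p+iq$, the map
$\mu\mapsto\mu^3-\mu$ is a bijection from
\[
\Omega=\big\{p+iq:\ p>\sqrt{1+3q^2}\big\}
\]
onto the open right half-plane.

We use one standard fact about ordinary differential equations, the roughness
of exponential dichotomies \cite[Lectures 2 and 4]{Coppel}. Let $M$ be a
constant matrix with no eigenvalue in $i\R$. Let $R(x)$ be continuous on a
closed half-line and tend to $0$ at infinity. Then the bounded solutions of
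$Y'=(M+R(x))Y$ decay exponentially, and they form a space of the same dimension
as for $R=0$. Taking $Y=(v,v',v'')$ gives the following.

\begin{lemma}\label{dim}
For $\re\lambda>0$, the solutions of $v'''+(Vv)'=\lambda v$ form a space of
dimension one in $H^3(-\infty,0)$ and of dimension two in $H^3(0,+\infty)$.
They decay exponentially, together with their first two derivatives.
\end{lemma}

\section{An explicit solution on the negative half-line}

For $x\leq0$ put $T=\tanh(\frac x2+\artanh a)$ and $S=1-T^2$. Then
\[
T(0)=a,\qquad T'=S/2,\qquad S'=-TS,\qquad V=3S-1.
\]

\begin{lemma}\label{jost}
Let $\re\mu\geq1$ and $\lambda=\mu^3-\mu$. The function
$w=e^{\mu x}(\mu-T)^2$ has no zero on $(-\infty,0]$ and satisfies
\begin{equation}\label{w}
w'''+Vw'=\lambda w.
\end{equation}
The ratios $\rho=w'(0)/w(0)$ and $\chi=w''(0)/w(0)$ are given by
\begin{equation}\label{rho}
\rho=\mu-\frac{1-a^2}{\mu-a}=\frac{\mu^2-1}{\mu-a}-a,\qquad
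2(\chi+a\rho)=(\rho+a)^2+\mu^2+a^2-2.
\end{equation}
\end{lemma}

\begin{proof}
Since $|T|<1$, $w$ has no zero. We have $w=f^2$, where $f=e^{\mu x/2}(\mu-T)$
satisfies $f''=(\mu^2/4-S/2)f$. Hence
\begin{gather*}
\frac{w'}{w}=\mu-\frac{S}{\mu-T}=\frac{\mu^2-1}{\mu-T}-T,\\
w''=2(f')^2+\Big(\frac{\mu^2}{2}-S\Big)w,\qquad w'''=(\mu^2-2S)w'+TSw.
\end{gather*}
The two expressions for $w'/w$ now give
\[
w'''+Vw'=(\mu^2-1)w'+S(w'+Tw)=(\mu^2-1)\mu w.
\]
At $x=0$ we read off $\rho$ and $\chi=\frac12(\rho^2+\mu^2)-(1-a^2)$, which is
\eqref{rho}.
\end{proof}

\section{Linear instability criterion for KdV on two half-lines}

Define
\begin{equation}\label{evans}
\Delta_\theta(\mu)=\mu^3-\mu+2(\rho+\theta a)(\chi+a\rho).
\end{equation}
By \eqref{rho}, this is a rational function of $\mu$ and $a$ with real
coefficients, whose only possible pole is $\mu=a$.

\begin{theorem}\label{crit}
Let $\mu\in\Omega$. Then $\lambda=\mu^3-\mu$ is an eigenvalue of
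\eqref{ode}--\eqref{bc} if and only if $\Delta_\theta(\mu)=0$.
\end{theorem}

\begin{proof}
Differentiating \eqref{w} shows that $w'$ is a nonzero solution of \eqref{ode}
in $H^3(-\infty,0)$. Let $v=w'$ for $x<0$. For $x>0$ let $v$ be the solution
whose Cauchy data at $0+$ are determined by \eqref{bc}. With $w_j=w^{(j)}(0)$,
these data are
\[
v(0+)=w_1,\qquad v'(0+)=w_2+2aw_1,\qquad v''(0+)=w_3+2\theta a(w_2+aw_1).
\]
By Lemma \ref{dim}, $\lambda$ is an eigenvalue exactly when
$v\in H^3(0,+\infty)$.

Since $V$ is even, $z(x)=w(-x)$ satisfies $z'''+Vz'=-\lambda z$ for $x>0$. For
a solution $y$ of the differential equation in \eqref{ode} on $x>0$, put
\[
J(y)=zy''-z'y'+(z''+Vz)y.
\]
Its derivative is $z(y'''+(Vy)')+(z'''+Vz')y=0$, so $J(y)$ is a constant. This
constant is zero if $y$ decays. Since $z(0)\neq0$, the functional $J$ is not
zero, and its kernel has dimension two. By Lemma \ref{dim}, the kernel is
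therefore exactly the space of solutions in $H^3(0,+\infty)$.

Finally, at $x=0$ we have $(z,z',z'')=(w_0,-w_1,w_2)$, and
$w_3+V(0)w_1=\lambda w_0$. Thus
\begin{align*}
J(v)&=w_0\big(w_3+2\theta a(w_2+aw_1)\big)+w_1(w_2+2aw_1)+(w_2+V(0)w_0)w_1\\
&=\lambda w_0^2+2(w_1+\theta aw_0)(w_2+aw_1)=w_0^2\,\Delta_\theta(\mu).
\qedhere
\end{align*}
\end{proof}

\section{Tail and bump solutions for the KdV on two half-lines}

We now locate the zeros of $\Delta_\theta$. Put
\[
P_a(\mu)=(\mu^2-1)^2+(\mu-a)^2(2\mu^2-a\mu+a^2-2).
\]

\begin{theorem}\label{main}
Let $n=1$, $\alpha>0>\beta$ and $0<Z^2/4<-\beta/\alpha$, and let $\phi$, $k$
and $a$ be as in \eqref{profile}.
\begin{enumerate}
\item[(i)] If $Z>0$, the bump is linearly unstable for $\A$. The only
eigenvalue with positive real part is $\alpha k^3(\mu_a^3-\mu_a)$, where
$\mu_a$ is the unique root of $P_a$ in $(1,+\infty)$.
\item[(ii)] If $Z<0$, the tail is spectrally stable for $\A$.
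\item[(iii)] For both signs of $Z$, the profile is linearly unstable for
$\Ham$.
\end{enumerate}
\end{theorem}

The first of the next two lemmas concerns $\A$, and the second concerns $\Ham$.

\begin{lemma}\label{quartic}
If $0<a<1$, then $\Delta_1$ has exactly one zero in $\Omega$, and it is the
unique root of $P_a$ in $(1,+\infty)$. If $-1<a<0$, then $\Delta_1$ has no zero
in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{rho} and \eqref{evans},
\[
\Delta_1(\mu)=\frac{(\mu^2-1)P_a(\mu)}{(\mu-a)^3},
\]
so $\Delta_1$ and $P_a$ have the same zeros in $\Omega$. For $0<a<1$,
\begin{align*}
P_a(-1)&=a(1+a)^3>0, & P_a(a-1)&=(1-a)^4-(1-a)<0,\\
P_a(0)&=(1-a^2)^2>0, & P_a(1)&=-a(1-a)^3<0,
\end{align*}
and $P_a(\mu)\to+\infty$ as $\mu\to+\infty$. So the quartic $P_a$ has three
roots in $(-1,1)$ and one in $(1,+\infty)$. Since $P_{-a}(\mu)=P_a(-\mu)$, all
four roots of $P_{-a}$ are real and less than $1$. Both claims follow, because
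$\Omega\cap\R=(1,+\infty)$.
\end{proof}

\begin{lemma}\label{sextic}
If $0<|a|<1$, then $\Delta_0$ has a zero in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{rho} and \eqref{evans},
\begin{equation}\label{D0}
\Delta_0(\mu)=\mu^3-\mu+\rho\big((\rho+a)^2+\mu^2+a^2-2\big).
\end{equation}
Thus $\Delta_0(1)=a(1-a^2)$, and $\Delta_0(\mu)\sim3\mu^3$ as $\mu\to\infty$.
If $a<0$, there is a zero in $(1,+\infty)$ by the intermediate value theorem.

Let $0<a<1$. We first show that $\Delta_0$ has no zero on $\partial\Omega$.
Since $\Delta_0(1)\neq0$, consider $\mu=p+iq\in\partial\Omega$ with $q\neq0$.
Then $\lambda=i\tau$ with $\tau=2q(1+4q^2)\neq0$. Multiply \eqref{w} by
$\overline{w'}$, take imaginary parts and integrate over $(-\infty,0)$. This
gives $\im(w_2\overline{w_1})=\frac\tau2|w_0|^2$, that is,
$\im(\chi\bar\rho)=\tau/2$. As $\Delta_0=i\tau+2\rho\chi+2a\rho^2$, we get
\[
\im(\bar\rho^{\,2}\Delta_0)=\tau\re(\rho^2)+\tau|\rho|^2=2\tau(\re\rho)^2 .
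\]
So $\Delta_0(\mu)=0$ would force $\rho=i\kappa$ with $\kappa$ real. By
\eqref{rho}, $\kappa=q\big(1+(1-a^2)|\mu-a|^{-2}\big)$ has the sign of $q$.
Then \eqref{D0} gives $\re\Delta_0=-2\kappa(a\kappa+pq)<0$, a contradiction.

Now $(\mu-a)^3\Delta_0(\mu)$ is a polynomial in $\mu$ of degree six, with
leading coefficient $3$ and coefficients continuous in $a$. None of its roots
lies on $\partial\Omega$, so the number of its roots in $\Omega$ is the same
for all $a\in(0,1)$. It remains to find a root for one value of $a$. Take
$\mu=1+\frac13(1-a)$ and let $a\uparrow1$. Then
$\rho=\mu-\frac34(1+a)\to-\frac12$, and \eqref{D0} gives
$\Delta_0(\mu)\to-\frac18$. Hence, for $a$ near $1$, $\Delta_0$ changes sign on
$(1,+\infty)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{crit} and scaling, Lemma \ref{quartic} gives (i) and Lemma
\ref{sextic} gives (iii).

Let $Z<0$. By Lemma \ref{quartic}, $\A$ has no eigenvalue with positive real
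part. The last condition in \eqref{bc} can be written
$[v'']=\theta a(v'(0+)+v'(0-))$. So the reflection $v(x)\mapsto v(-x)$
preserves \eqref{bc}, and it changes $\lambda$ into $-\lambda$ in \eqref{ode}.
Hence $\A$ has no eigenvalue outside $i\R$. Proposition \ref{fred} in the
Appendix now gives (ii).
\end{proof}

\section{Tail and bump solutions for a balanced general star graph}

No further computation is needed when there are more edges.

\begin{theorem}\label{main2}
Assertions (i), (ii) and (iii) of Theorem \ref{main} hold for every $n\geq1$.
In (i) and (iii) the growing mode can be chosen in $\mathcal C$, that is,
continuous at the vertex.
\end{theorem}

\begin{proof}
The conditions \eqref{airy} couple the $j$-th negative edge only to the $j$-th
positive edge. So $\A$ is the direct sum of $n$ copies of the operator on two
half-lines, and it has the same spectrum and the same eigenvalues. This proves
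(i) and (ii).

Let $(\psi_-,\psi_+)$ be an eigenfunction given by Theorem \ref{main}(i) or
(iii). Place $\psi_-$ on every negative edge and $\psi_+$ on every positive
edge. The resulting function belongs to $\mathcal C$. It satisfies \eqref{airy}
in the first case and lies in the domain \eqref{ham} in the second. It is
therefore an eigenfunction on $\G$, with the same eigenvalue.
\end{proof}

\begin{remark}
For $n\geq2$, the analysis in \cite{AC} takes place in the smaller space
$D(\A)\cap\mathcal C$. The growing mode of the bump lies in this space. The
tail has no growing mode in $D(\A)$, so it has none in this space either.
\end{remark}

\section{Appendix}

Here $n=1$, $\alpha=1$ and $\beta=-1$.

\begin{proposition}\label{fred}
Every point of the spectrum of $\A$ outside $i\R$ is an eigenvalue.
\end{proposition}

\begin{proof}
Let $\re\lambda\neq0$. The operator
$\lambda-\partial_x^3+\partial_x:H^3(\G)\to L^2(\G)$ is onto, since the
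equation can be solved on the whole line by the Fourier transform. Its kernel
has dimension three, since each characteristic root, counted with multiplicity,
gives a decaying solution on exactly one half-line. The map
$v\mapsto2(\phi v)'$ is compact from $H^3(\G)$ to $L^2(\G)$, because $\phi$ and
$\phi'$ are bounded and vanish at infinity. So
$v\mapsto\lambda v-v'''-(Vv)'$ is Fredholm of index three on $H^3(\G)$. Its
restriction to $D(\A)$, a closed subspace of codimension three, has index zero.
If this restriction is injective, it therefore has a bounded inverse.
\end{proof}

\begin{remark}
The cone arguments of \cite[Theorems 4.4 and 4.6]{AC} require
$\langle Ev,v\rangle$ to be conserved by the linearized flow. For $v\in D(\A)$
and $g=Ev$ we have $\A v=-g'$ on each edge, so the time derivative of this
quantity is
\[
2\re\langle\A v,Ev\rangle=|g(0+)|^2-|g(0-)|^2 .
\]
Here $[g]=-[v'']$, which need not vanish. For example, the boundary values
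$v(0)=0$, $v'(0\pm)=1$, $v''(0-)=0$, $v''(0+)=Z$ satisfy \eqref{airy} and make
the right-hand side equal to $Z^2$. Thus $\langle Ev,v\rangle$ is not conserved
by the flow of $\A$, for either sign of $Z$. On $D(\Ham)$ we have $[g]=0$, and
the boundary term vanishes.
\end{remark}

\end{document}
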